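\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Xan}{X^{\mathrm{an}}}
\newcommand{\e}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\en}{E}
\DeclareMathOperator{\Env}{P}
\DeclareMathOperator{\ord}{ord}

\title{The second variation of non-Archimedean volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

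\begin{abstract}
Let $L$ be a line bundle on a projective variety over a non-trivially valued non-Archimedean field. Boucksom, Gubler and Martin proved that the non-Archimedean volume is differentiable at every continuous semipositive metric of $L$. We determine the next term of the expansion, for every big line bundle and at every bounded metric. The one-sided second derivatives exist along all differences of continuous semipositive metrics, and they are given by an obstacle problem for the Dirichlet form of the envelope. For an arbitrary continuous direction, the same formula gives the second epi-derivative. Examples show that the two one-sided derivatives can differ, that the error term cannot be improved, and that the pointwise expansion can fail in continuous directions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The volume $\vol(L)$ of a line bundle records how fast the spaces $H^0(X,mL)$ grow. Over a valued field, a metric on $L$ singles out a unit ball in each of these spaces, and one can compare the sizes of the balls attached to two metrics. Let $K$ be a complete, non-trivially valued non-Archimedean field, and let $L$ be a line bundle on a geometrically reduced proper $K$-scheme $X$ of dimension $n\ge1$. The \emph{non-Archimedean volume} of two bounded metrics $\phi,\phi'$ of $L$ is
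\[
\vol(L,\phi,\phi')\coloneqq\lim_{m\to\infty}\frac{n!}{m^{n+1}}\log\frac{\det\|\cdot\|_{m\phi'}}{\det\|\cdot\|_{m\phi}},
\]
where $\|\cdot\|_{m\phi}$ is the supremum norm on $H^0(X,mL)$. The main theorem of Boucksom, Gubler and Martin \cite[Theorem 1.2]{BGM21} states that
\begin{equation}\label{first order}
\vol(L,\phi+tf,\phi)=t\int f\,(dd^c\phi)^n+o(t)
\end{equation}
for every continuous semipositive metric $\phi$ and every continuous function $f$ on $\Xan$. This had been shown before for discretely valued fields \cite{BGJKM} and for ample line bundles \cite{BGM22}.

The purpose of this paper is to compute the term of order $t^2$. We state the formulas for a \emph{variety}, by which we mean a normal, geometrically integral, projective $K$-scheme. In general, the volume is a finite sum of volumes on varieties (see \S\ref{subsec reduction}). A \emph{DSP function} is a difference of two continuous semipositive metrics of the same line bundle. On a variety, all model functions are DSP.

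If $\phi+tf$ is semipositive for small $t>0$, then the volume agrees with the energy, and its second derivative is $-D_\phi(f)$ for the \emph{Dirichlet form}
\[
D_\phi(f)\coloneqq-n\int f\,dd^cf\wedge(dd^c\phi)^{n-1}.
\]
In most directions, however, one leaves the semipositive cone at once. This has no effect on \eqref{first order}, but it changes the second order term.

\begin{theo}\label{thm A}
Let $\phi$ be a continuous semipositive metric of a line bundle $L$ on a variety $X$, and let $f$ be a DSP function. Then for $t\downarrow0$ we have
\[
\vol(L,\phi+tf,\phi)=t\int f\,(dd^c\phi)^n-\frac{t^2}2\,Q_\phi(f)+o(t^2),
\]
where $Q_\phi(f)$ is the finite number
\begin{equation}\label{obstacle formula}
Q_\phi(f)=\lim_{\e\downarrow0}\ \inf\Big\{D_\phi(v)\ \Big|\ v\text{ a model function},\ v\le f,\ \int(f-v)\,(dd^c\phi)^n\le\e\Big\}.
\end{equation}
\end{theo}

Our main result needs no positivity and no continuity of the metric. The volume vanishes identically unless $L$ is big, so let $L$ be big and let $\phi$ be any bounded metric. Its \emph{envelope} $\Env(\phi)$ is the supremum of the singular metrics $\frac1m(\log|s|-\log\|s\|_{m\phi})$ for non-zero $s\in H^0(X,mL)$, $m\geq 1$. Mixed Monge--Amp\`ere measures of such envelopes will be defined in Section~\ref{sec MA}. We set
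\[
\mu_\phi\coloneqq(dd^c\Env(\phi))^n,\qquad
D_\phi(g)\coloneqq-n\int g\,dd^cg\wedge(dd^c\Env(\phi))^{n-1},\qquad
\Sigma_\phi\coloneqq\{\Env(\phi)=\phi_*\},
\]
where $\phi_*$ is the lower semicontinuous regularization of $\phi$. For a positive Radon measure $\nu$, let $\|\mu_\phi-\nu\|$ be the least constant $C$ such that $|\int g\,d(\mu_\phi-\nu)|\le C\,D_\phi(g)^{1/2}$ for all model functions $g$, or $\infty$ if there is none. Let $\cM_\phi$ be the set of those $\nu$ which are carried by $\Sigma_\phi$ and satisfy $\|\mu_\phi-\nu\|<\infty$. For a continuous function $f$, we define
\begin{equation}\label{def Q}
Q_\phi(f)\coloneqq\sup_{\nu\in\cM_\phi\setminus\{\mu_\phi\}}\left(\frac{\big(\int f\,d(\mu_\phi-\nu)\big)^+}{\|\mu_\phi-\nu\|}\right)^2\in[0,\infty],
\end{equation}
with $\sup\emptyset=0$. We will see that this agrees with \eqref{obstacle formula} in the semipositive case. Finally, for $t>0$ we consider the second order difference quotient
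\[
q_t(f)\coloneqq\frac2{t^2}\Big(t\int f\,d\mu_\phi-\vol(L,\phi+tf,\phi)\Big).
\]

\begin{theo}\label{thm B}
Let $\phi$ be a bounded metric of a big line bundle $L$ on a variety $X$, and let $f\colon\Xan\to\R$ be continuous.
\begin{itemize}
\item[(a)] The function $t\mapsto\vol(L,\phi+tf,\phi)$ is of class $C^1$, with derivative $\int f\,d\mu_{\phi+tf}$.
\item[(b)] If $f$ is DSP, then $Q_\phi(f)<\infty$, and for $t\downarrow0$ we have
\[
\vol(L,\phi+tf,\phi)=t\int f\,d\mu_\phi-\frac{t^2}2\,Q_\phi(f)+o(t^2).
\]
Moreover, $t\mapsto\mu_{\phi+tf}$ is Lipschitz for the total variation norm, and $(\mu_{\phi+tf}-\mu_\phi)/t$ converges weakly to a signed Radon measure for $t\downarrow0$.
\item[(c)] For every family of continuous functions $f_t$ converging uniformly to $f$, we have
\[
\liminf_{t\downarrow0}q_t(f_t)\ge Q_\phi(f),
\]
and there is such a family with $\lim_{t\downarrow0}q_t(f_t)=Q_\phi(f)$.
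\end{itemize}
\end{theo}

In the language of Rockafellar \cite{Roc88}, part (c) says that $Q_\phi$ is the second epi-derivative of $-\vol$ on $C^0(\Xan)$. In Theorem~\ref{thm main}, we also compute the derivatives of the envelope and of $\mu_\phi$ by means of the projection to a convex cone in a Hilbert space. The volume is twice differentiable in all DSP directions if and only if this cone is a linear subspace.

\begin{cor}\label{cor C}
Let $\phi$ be a bounded metric of any line bundle $L$ on a geometrically reduced proper scheme $X$, and let $f$ be continuous. Then $t\mapsto\vol(L,\phi+tf,\phi)$ is of class $C^1$. If $f$ is a model function or a DSP function, then the derivative is Lipschitz and has left and right derivatives at every point.
\end{cor}

One might hope for an ordinary second derivative in every continuous direction. This is false, already at semipositive metrics of ample line bundles. In Section~\ref{sec examples}, we show that the left and right second derivatives can differ, that $o(t^2)$ cannot be replaced by any better rate, and that $q_t(f)$ can oscillate between $0$ and $\infty$ if $f$ is merely continuous.

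Several first order results are close to Theorem~\ref{thm B}(a). Its complex analogue, for continuous weights on compact sets, is due to Berman and Boucksom \cite{BB10}. Over adelic curves, differentiability was studied by Chen and Moriwaki \cite{CM22} and by S\'edillot \cite{Sed23}. Reboulet and Wu \cite{RW26} proved $C^1$ regularity for big classes and finitely many quasimonomial valuations over a trivially valued field of characteristic zero, and Zhang \cite[Lemma 1.2.1]{Zha26} proved an approximate orthogonality property. Our proof of (a) follows established methods. The new content lies in Theorem~\ref{thm A} and in parts (b) and (c), for which we know of no earlier counterpart for non-Archimedean volumes. Related second order results are the $C^{1,1}$ regularity of the volume on the big cone by Cao and Tosatti \cite{CT25}, and Berman's central limit theorem \cite{Ber}, in which a Dirichlet norm appears for test functions supported in the bulk.

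For $n=1$, the envelope solves a linear obstacle problem, and (b) is an analogue of the classical differentiability theorem of Mignot \cite{Mig76} and Haraux \cite{Har77}. We borrow from them the splitting into positive and negative parts which is used in Theorem~\ref{thm main}. For $n\ge2$, the Dirichlet form is degenerate and moves with $t$. The key to this difficulty is Lemma~\ref{linearization}. It squeezes certain polynomials, built from a mixed energy, between difference quotients of a single concave function. This shows that the motion of the form does not contribute in the limit. We use neither resolution of singularities nor the envelope property, for which we refer to \cite{FHX26}.

\subsection*{Notations and conventions}
We follow \cite{BGM21} and write line bundles and metrics additively. A section $s$ defines the singular metric $\log|s|$, characterized by $\log|s|-\phi=\log|s|_\phi$. We set $d(\phi,\phi')\coloneqq\sup|\phi-\phi'|$ and $a^\pm\coloneqq\max(\pm a,0)$. Replacing the absolute value by a power, we assume $1\in\log|K^\times|$, so that rational constants are model functions.

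A \emph{modification} is a birational morphism of varieties. A subset of $\Xan$ is \emph{thin} if it lies in a countable union of sets $Z^{\mathrm{an}}$ with $Z\subsetneq X$ Zariski closed. A property holds \emph{generically} if it holds outside a thin set. Except in \S\ref{subsec reduction}, $X$ is a variety of dimension $n\geq1$.

\section{Preliminaries}

We first recall the known results on which we rely. Then we introduce a class of singular metrics which contains all envelopes.

\subsection{Monge--Amp\`ere measures and volumes}
Let $\phi_1,\dots,\phi_n$ be semipositive model metrics of $\Q$-line bundles $M_1,\dots,M_n$ on a variety. The following facts are collected in \cite[\S2.4]{BGM21}. The second is due to Chambert-Loir and Ducros \cite{CLD}, and the sign in the third to Yuan and Zhang \cite{YZ17}.
\begin{itemize}
\item[(M1)] The positive measure $dd^c\phi_1\wedge\dots\wedge dd^c\phi_n$ is symmetric, multilinear and compatible with modifications. Its mass is $(M_1\cdots M_n)$. Its support is finite and lies over the generic point.
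\item[(M2)] Its restriction to an open subset depends only on the restrictions of the metrized line bundles to this subset.
\item[(M3)] The form $(v,w)\mapsto\int v\,dd^cw\wedge dd^c\phi_2\wedge\dots\wedge dd^c\phi_n$ on model functions is symmetric and negative semidefinite.
\end{itemize}
The volume satisfies the cocycle rule and extends to $\Q$-line bundles by homogeneity \cite[\S2.6]{BGM21}. We need two further results of that paper.

\begin{theo}[Boucksom--Gubler--Martin]\label{BGM input}
Let $\phi,\phi'$ be semipositive model metrics of a $\Q$-line bundle $M$ on a variety.
\begin{itemize}
\item[(a)] We have $\vol(M,\phi,\phi')=\frac1{n+1}\sum_{j=0}^n\int(\phi-\phi')\,(dd^c\phi)^j\wedge(dd^c\phi')^{n-j}$.
\item[(b)] Let $w$ be a difference of two semipositive model metrics of a $\Q$-line bundle $A$, with $0\le w\le1$. Then for rational $r>0$ we have
\[
\vol(M,\phi+rw,\phi)\ge r\int w\,(dd^c\phi)^n-r\big((M+rA)^n-M^n\big).
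\]
\end{itemize}
\end{theo}

Part (a) is \cite[Theorem 4.6]{BGM21}. Part (b) is \cite[Lemma 5.2]{BGM21} applied to $r(w-1)\le0$.

\subsection{Reduction to varieties}\label{subsec reduction}
Here $X$ is geometrically reduced and proper. Let $K'/K$ be a finite Galois extension with basis $(e_i)$ and trace-dual basis $(e_i^*)$. A section $s$ of $mL$ on $X_{K'}$ equals $\sum e_is_i$ with $s_i=\operatorname{Tr}(e_i^*s)\in H^0(X,mL)$. For a bounded metric $\phi$ of $L$, the Galois group preserves the supremum norm of the pull-back of $m\phi$. Hence
\begin{equation}\label{galois}
C^{-1}\max_i\|s_i\|_{m\phi}\le\|s\|_{m\phi}\le C\max_i\|s_i\|_{m\phi}
\end{equation}
with $C$ depending only on the basis. Relative volumes of norms are Lipschitz and invariant under ground field extension \cite[Proposition 2.14]{BE}. Thus $\vol(L,\phi,\phi')$ does not change when we pass to $K'$.

For suitable $K'$, Chow's lemma and normalization give a birational morphism $\coprod X_i\to X_{K'}$ with varieties $X_i$ over $K'$. By birational invariance \cite[\S2.6]{BGM21}, we get
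\begin{equation}\label{sum of volumes}
\vol(L,\phi,\phi')=\sum_i\vol(L|_{X_i},\phi|_{X_i},\phi'|_{X_i}),
\end{equation}
where only the $n$-dimensional $X_i$ with $L|_{X_i}$ big contribute.

\subsection{Elementary metrics and potentials}\label{subsec potentials}
An \emph{elementary metric} of a $\Q$-line bundle $M$ on $X$ is a singular metric
\[
\psi=\tfrac1m\max_i\log|s_i|
\]
given by finitely many non-zero $s_i\in H^0(X,mM)$. Its \emph{poles} are the common zeros of the $s_i$. If there are none, then $\psi$ is a \emph{Fubini--Study metric}, and in particular a semipositive model metric. Elementary metrics are stable under sums, maxima, positive rational multiples and addition of rational constants. Every model metric is a difference of Fubini--Study metrics of ample $\Q$-line bundles. Every continuous semipositive metric of an ample $\Q$-line bundle is a uniform limit of Fubini--Study metrics \cite[Theorems 5.14 and 7.8]{BE}.

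Let $\pi\colon Y\to X$ be a modification on which the base scheme of the $s_i$ becomes a Cartier divisor $mB$. Then
\[
\pi^*\psi=\psi^\circ+\log|s_B|
\]
for a Fubini--Study metric $\psi^\circ$ of the nef $\Q$-line bundle $\pi^*M-B$. For elementary metrics $\psi_i$ of $M_i$, we choose a common $\pi$ and set
\[
dd^c\psi_1\wedge\dots\wedge dd^c\psi_n\coloneqq\pi_*(dd^c\psi_1^\circ\wedge\dots\wedge dd^c\psi_n^\circ).
\]
This measure is multilinear and local, and it does not charge thin sets. If $A$ and all $M_i+A$ are ample, then its mass is at most $(M_1+A)\cdots(M_n+A)$. Two elementary metrics with bounded difference have the same divisor $B$, because $Y$ is normal. Their difference is then a model function on $Y$.

\begin{defi}
A \emph{potential} of $M$ is the pointwise limit $\psi$ of an increasing sequence of elementary metrics $\psi_k$ which is bounded above by a continuous metric. We call $(\psi_k)$ an \emph{approximating sequence}. Two potentials $\psi,\psi'$ of $M$ are \emph{equivalent} if $\psi'-C\le\psi\le\psi'+C$ for a constant $C$. We denote by $\cV$ the set of all differences $\psi-\psi'$ of equivalent potentials, for varying $M$, up to generic equality.
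\end{defi}

Potentials are stable under the operations listed above and under countable suprema which are bounded above. Hence they are stable under addition of real constants and under uniform limits. It follows that each equivalence class is convex. Therefore $\cV$ is a real vector space of bounded Borel functions. It is stable under maxima, since $(\psi-\psi')^+=\max(\psi,\psi')-\psi'$. Adding a Fubini--Study metric to $\psi$ and $\psi'$, we may always assume that $M$ is ample. In the same way, we see that $\cV$ contains all DSP functions.

Let $w=\psi-\psi'\in\cV$ and take $C$ rational. Given approximating sequences of $\psi$ and $\psi'$, the replacement
\begin{equation}\label{matching}
(\psi_k,\psi_k')\ \rightsquigarrow\ \big(\max(\psi_k,\psi_k'-C),\ \max(\psi_k',\psi_k-C)\big)
\end{equation}
yields approximating sequences whose differences $w_k$ are uniformly bounded. We call any such $(w_k)$ an \emph{approximating sequence} of $w$.

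\subsection{Envelopes}\label{subsec envelopes}
Let $\phi$ be a bounded metric of the big line bundle $L$. Then $\Env(\phi)$ is the supremum of all elementary metrics below $\phi$. An increasing sequence of elementary metrics $\psi_k\le\phi$ is called \emph{adapted} to $\phi$ if there is a constant $C_0$ with
\begin{equation}\label{adapted}
\log|s|\le m\psi_k+\log\|s\|_{m\phi}+C_0\qquad\text{for all }1\le m\le k\text{ and }s\in H^0(X,mL).
\end{equation}
Applying this to the powers of $s$, we see that an adapted sequence increases to $\Env(\phi)$.

Adapted sequences exist. Indeed, $H^0(X,mL)$ has a basis $(s_i)$ such that $\|\sum a_is_i\|_{m\phi}\ge e^{-1/2}\max|a_i|\,\|s_i\|_{m\phi}$ for all $a_i\in K$, see \cite[\S1]{BE}. We choose $c_i\in\Q$ with $0\le c_i-\log\|s_i\|_{m\phi}\le\frac12$. For large $k$, we take for $\psi_k$ the maximum of the metrics $\frac1m(\log|s_i|-c_i)$ over all $i$ and all $m\le k$.

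Thus $\Env(\phi)$ is the largest potential below $\phi$. The operator $\Env$ is increasing and commutes with the addition of constants. Hence all envelopes on $L$ are equivalent, $|\Env(\phi)-\Env(\phi')|\le d(\phi,\phi')$, and $\Env$ is concave. Since $\Env(\phi)$ is lower semicontinuous, we have $\Env(\phi)\le\phi_*$.

\begin{lemma}\label{contact}
For a model metric $\chi\le\phi$, put $w_\chi\coloneqq\min\big((\chi-\Env(\phi))^+,1\big)$. Then $w_\chi\in\cV$ and $0\le w_\chi\le\phi_*-\Env(\phi)$. A positive Radon measure $\nu$ with $\int w_\chi\,d\nu=0$ for all such $\chi$ is carried by $\Sigma_\phi$.
\end{lemma}

\begin{proof}
Choose a Fubini--Study metric $\beta$ such that $\chi+\beta$ is Fubini--Study. Then
\begin{equation}\label{w chi}
w_\chi=\max(\Env(\phi)+\beta,\chi+\beta)-\max(\Env(\phi)+\beta,\chi+\beta-1)\in\cV .
\end{equation}
The model metrics $\chi\le\phi$ form a directed family with supremum $\phi_*$, which gives the inequality. As $\nu$ is a Radon measure, $\phi_*$ agrees $\nu$-almost everywhere with the supremum of countably many of them. This proves the last claim.
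\end{proof}

\section{Monge--Amp\`ere measures of potentials}\label{sec MA}

In this section, we extend the Monge--Amp\`ere calculus to potentials. We use the monotonicity of the energy pairing as in \cite{BJ22}, and a comparison of masses modelled on \cite[Theorem 1.16]{BEGZ}.

\subsection{Monotone convergence}

\begin{prop}\label{monotone}
Let $\psi_1,\dots,\psi_n$ be potentials of $M_1,\dots,M_n$ with approximating sequences $(\psi_{i,k})$. Then the measures $\mu_k\coloneqq\bigwedge_idd^c\psi_{i,k}$ converge weakly to a Radon measure
\[
\mu\eqqcolon dd^c\psi_1\wedge\dots\wedge dd^c\psi_n .
\]
It does not charge thin sets, and it depends only on the $\psi_i$ up to generic equality. For every $w\in\cV$ with approximating sequence $(w_k)$, we have $\int w_k\,d\mu_k\to\int w\,d\mu$.
\end{prop}

\begin{proof}
Write $w_k=\psi_{0,k}-\psi'_{0,k}$ with metrics of $M_0$. By multilinearity, we may assume that $M_0,\dots,M_n$ are ample. We fix Fubini--Study metrics $\chi_i$ of $M_i$ lying above the given potentials.

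\emph{Step 1: the case without poles.} For Fubini--Study metrics $\eta_i$ of $M_i$, put
\[
I(\eta_0,\dots,\eta_n)\coloneqq\sum_{j=0}^n\int(\eta_j-\chi_j)\bigwedge_{i<j}dd^c\eta_i\wedge\bigwedge_{i>j}dd^c\chi_i .
\]
By (M3), replacing $\eta_j$ by $\eta_j'$ adds $\int(\eta_j'-\eta_j)\bigwedge_{i\ne j}dd^c\eta_i$ to $I$. Hence $I(\psi_{0,k_0},\dots,\psi_{n,k_n})$ is non-positive and increasing in each index. It converges to its supremum as $\min k_i\to\infty$. The supremum over a single index $k_j$ depends only on the values of $\lim_k\psi_{j,k}$ over the generic point. Changing the sequences one at a time, we get the same for the full supremum.

Subtracting the corresponding expression for $\psi'_{0,k_0}$, we find that $\int w_{k_0}\bigwedge_{i\ge1}dd^c\psi_{i,k_i}$ converges as $\min k_i\to\infty$. Taking for $(w_k)$ a constant model function shows that $\bigwedge_{i\geq1}dd^c\psi_{i,k_i}$ has a weak limit $\mu$, which depends only on the generic values of the $\psi_i$. For general $w$, we let first $k_1,\dots,k_n$ and then $k_0$ tend to infinity, and we see that the limit is $\int w\,d\mu$.

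We claim that also
\begin{equation}\label{with cutoff}
\int\theta w_k\,d\mu_k\longrightarrow\int\theta w\,d\mu
\end{equation}
for every continuous $\theta$. By linearity, we may assume that $0\le\theta\le1$ and that $w_k=\psi_{0,k}-\chi_0$ is increasing. Then $\liminf_k\int\theta w_k\,d\mu_k\ge\sup_l\int\theta w_l\,d\mu=\int\theta w\,d\mu$. The same holds for $1-\theta$, and the sum of the two sequences converges to $\int w\,d\mu$. This proves \eqref{with cutoff}.

\emph{Step 2: no mass escapes to the poles.} We return to the general case. Let $s\ne0$ be a section of an ample line bundle $A$ whose zero set $Z$ contains all poles. Choose a Fubini--Study metric $\chi$ of $A$ with $\rho\coloneqq\log|s|-\chi\le0$. We claim that
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{k\to\infty}\mu_k(\{\rho<-R\})=0 .
\end{equation}
Let $m_k$ be the mass of $\mu_k$ and let $\e\in(0,1)$ be rational. Choose $l$ with $m_l\ge\sup_km_k-\e$. The support $S$ of $\mu_l$ is finite and disjoint from $Z^{\mathrm{an}}$. So there is a rational $R>0$ with $\psi_{i,l}+\e(\rho+R)>\chi_i$ on $S$ for all $i$. In particular, $\rho>-R$ on $S$. For $k\ge l$, consider the elementary metrics
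\[
\eta_i\coloneqq\max\big(\psi_{i,k}+\e\chi,\ \psi_{i,l}+\e\log|s|+\e R\big),\qquad i=1,\dots,n.
\]
The metric $\eta_i$ exceeds its first entry by at most $\e R$. Hence $\bigwedge dd^c\eta_i$ has the same mass as $\bigwedge dd^c(\psi_{i,k}+\e\chi)$, which is at most $m_k+C\e$ with $C$ independent of $k$ and $\e$. Moreover, $\eta_i$ equals its first entry on $\{\rho<-R\}$ and its second entry near $S$. By locality, $\bigwedge dd^c\eta_i$ dominates $\mu_k$ on $\{\rho<-R\}$ and equals $\mu_l$ near $S$. We obtain $m_l+\mu_k(\{\rho<-R\})\le m_k+C\e$, so that $\mu_k(\{\rho<-R\})\le(C+1)\e$. This proves \eqref{tight}.

\emph{Step 3: conclusion.} Fix $R$. For a large integer $N$ independent of $k$, the metric $\psi_{i,k}$ agrees on $\{\rho>-R\}$ with the Fubini--Study metric $\max(\psi_{i,k},\chi_i-N)$, and similarly for $\psi'_{0,k}$. By Step 1 and locality, the $\mu_k$ converge vaguely on $\Xan\setminus Z^{\mathrm{an}}$ to a measure $\mu$ depending only on the generic values of the $\psi_i$, and \eqref{with cutoff} holds for $\theta$ compactly supported in this set. We extend $\mu$ by zero. By \eqref{tight}, the $\mu_k$ converge weakly to $\mu$ on $\Xan$, and \eqref{with cutoff} holds for $\theta=1$. Since $Z$ can be chosen to contain any given proper Zariski closed subset, $\mu$ does not charge thin sets.
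\end{proof}

The products so defined are symmetric and additive in each factor. Their masses are bounded in terms of the line bundles. For $w=\psi-\psi'\in\cV$, we put $dd^cw\coloneqq dd^c\psi-dd^c\psi'$ in such products.

\begin{cor}\label{calculus}
Let $\Theta$ be a product of $n-1$ factors $dd^c\psi_i$ with potentials $\psi_i$. Then $(v,w)\mapsto\int v\,dd^cw\wedge\Theta$ is a well-defined, symmetric, negative semidefinite $\R$-bilinear form on $\cV$, and $\int w^+\,dd^cw^-\wedge\Theta=0$.
\end{cor}

\begin{proof}
Symmetry and the sign hold along approximating sequences, by (M3) on a modification. They pass to the limit by Proposition~\ref{monotone}. The integral depends only on the function $v$ and is $\R$-linear in it. By symmetry, the same is true for $w$.

If $w_k=\psi_k-\psi_k'$ approximates $w$, then $w_k^+$ and $w_k^-=\max(\psi_k,\psi_k')-\psi_k$ approximate $w^+$ and $w^-$. By locality, a product of $dd^cw_k^-$ with elementary factors vanishes on the open set $\{\psi_k>\psi_k'\}$, while $w_k^+$ vanishes outside it. The last claim follows in the limit.
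\end{proof}

\begin{lemma}\label{semipositive case}
Let $\phi$ be a continuous semipositive metric of a big line bundle $L$. Then $\Env(\phi)=\phi$ generically, and $(dd^c\Env(\phi))^j\wedge\Theta=(dd^c\phi)^j\wedge\Theta$ for every product $\Theta$ of $n-j$ Fubini--Study factors.
\end{lemma}

\begin{proof}
Write $L=A+B$ with $A$ an ample $\Q$-line bundle and $B$ an effective $\Q$-Cartier divisor. Choose a Fubini--Study metric $\chi$ of $A$ with $\chi+\log|s_B|\le\phi$. Since $L$ is nef, $\phi_k\coloneqq(1-\frac1k)\phi+\frac1k\chi$ is a continuous semipositive metric of an ample $\Q$-line bundle. Choose Fubini--Study metrics $\chi_k$ with $\phi_k-2^{-k}\le\chi_k\le\phi_k-2^{-k-1}$. The elementary metrics $\chi_k+\frac1k\log|s_B|\le\phi$ increase to $\phi$ outside $B$. This proves the first claim and shows that $(dd^c\chi_k)^j\wedge\Theta\to(dd^c\Env(\phi))^j\wedge\Theta$. By (M3), replacing $\chi_k$ by $\phi_k$ changes the integral of a fixed model function by $O(2^{-k})$. Finally, $(dd^c\phi_k)^j\wedge\Theta\to(dd^c\phi)^j\wedge\Theta$ by multilinearity.
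\end{proof}

\subsection{Energy}\label{subsec energy}
Let $\Theta$ be a product of $n-p$ factors $dd^c\psi_i$. For equivalent potentials $\eta,\psi$, we set
\[
\en_\Theta(\eta,\psi)\coloneqq\frac1{p+1}\sum_{j=0}^p\int(\eta-\psi)\,(dd^c\eta)^j\wedge(dd^c\psi)^{p-j}\wedge\Theta .
\]
For $p=n$, we write $\en(\eta,\psi)$. Along a segment $\eta_r=\eta_0+rv$ of potentials equivalent to $\psi$, this is a polynomial in $r$ of degree at most $p+1$. The usual integration by parts, justified by Corollary~\ref{calculus}, gives
\begin{equation}\label{derivatives of energy}
\begin{split}
\frac d{dr}\en_\Theta(\eta_r,\psi)&=\int v\,(dd^c\eta_r)^p\wedge\Theta,\\
\frac{d^2}{dr^2}\en_\Theta(\eta_r,\psi)&=p\int v\,dd^cv\wedge(dd^c\eta_r)^{p-1}\wedge\Theta\le0 .
\end{split}
\end{equation}
Hence $\en_\Theta(\cdot,\psi)$ is increasing, concave and Lipschitz for the supremum distance.

\section{Volume formulas for big line bundles}\label{sec volume}

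From now on, $L$ is big. We deduce the first order theory from Theorem~\ref{BGM input} by a Fujita type approximation. The approximation rests on the Chebyshev transform of Witt Nystr\"om \cite{WN14}, as used for graded norms by Chen and Maclean \cite{CM15}. The orthogonality argument goes back to \cite{BDPP}.

\subsection{Approximation by nef line bundles}
Let $\phi,\phi'$ be bounded metrics of $L$ with adapted sequences $(\psi_k)$, $(\psi_k')$. Applying \eqref{matching} with $C\ge d(\phi,\phi')$, we may assume that $|\psi_k-\psi_k'|\le C$. Then $\psi_k^\circ$ and $\psi_k'^\circ$ are metrics of the same nef $\Q$-line bundle $N_k=\pi_k^*L-B_k$ on a modification of $X$.

\begin{lemma}\label{fujita}
For $k\to\infty$, we have $(N_k^n)\to\vol(L)$ and $\vol(N_k,\psi_k^\circ,\psi_k'^\circ)\to\vol(L,\phi,\phi')$. If $g_k\colon\Xan\to[0,1]$ are continuous functions with $\psi_k+g_k\le\phi$, then $\vol(N_k,\psi_k^\circ+g_k,\psi_k^\circ)\to0$.
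\end{lemma}

\begin{proof}
By \eqref{galois}, adapted sequences remain adapted after a finite Galois extension. So we may assume that $X$ has a smooth rational point. At this point we fix local coordinates $z$ and a trivialization of $L$. Let $\ord(s)\in\Z^n$ be the lexicographically smallest exponent in the Taylor series of a section $s\neq0$.

Consider a big $\Q$-line bundle $N=\pi^*L-B$ on a modification $Y$, with $B$ effective, and a bounded metric $\eta$ of $N$. We take only degrees $m$ divisible by a fixed $m_0$ such that $m_0B$ is Cartier. As $X$ is normal, $H^0(Y,mN)\subset H^0(X,mL)$. The pairs $(m,\ord(s))$ with $s\in H^0(Y,mN)\setminus\{0\}$ form a semigroup $\Gamma_N$ which generates $m_0\Z\times\Z^n$. Its Okounkov body $\Delta_N$ is compact and has volume $\vol(N)/n!$, see \cite{LM09}. For $(m,\alpha)\in\Gamma_N$, put
\[
c_\eta(m,\alpha)\coloneqq-\log\inf\{\|s\|_{m\eta}\mid s\in H^0(Y,mN),\ s=z^\alpha+\text{higher terms}\}.
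\]
This function is superadditive. By the Cauchy inequalities on a small polydisc, it is bounded above by a constant times $m$. By \cite[\S3]{WN14}, there is thus a finite concave function $G_\eta$ on the interior of $\Delta_N$ such that $c_\eta(m,\alpha)/m\to G_\eta(p)$ whenever $m\to\infty$ and $\alpha/m$ tends to an interior point $p$.

Let $\eta'$ be a second bounded metric of $N$. Determinant norms are multiplicative in exact sequences \cite[\S2]{BE}. Filtering by $\ord$, we see that the logarithm of $\det\|\cdot\|_{m\eta'}/\det\|\cdot\|_{m\eta}$ is $\sum_\alpha(c_\eta-c_{\eta'})(m,\alpha)$. Each term is bounded by $m\,d(\eta,\eta')$ in absolute value. Dominated convergence gives, as in \cite{WN14,CM15},
\begin{equation}\label{okounkov}
\vol(N,\eta,\eta')=n!\int_{\Delta_N}(G_\eta-G_{\eta'}).
\end{equation}

Write $\Delta,G$ for $\Delta_L,G_\phi$ and $\Delta_k,G_k$ for $\Delta_{N_k},G_{\psi_k^\circ}$. Let $s\in H^0(X,mL)$ and $k\ge m$. By \eqref{adapted}, all sufficiently divisible powers $s^j$ are sections of $jmN_k$, of norm at most $(e^{C_0}\|s\|_{m\phi})^j$. Hence $N_k$ is big for large $k$, and every interior point of $\Delta$ is interior to $\Delta_k\subset\Delta$ for large $k$. This gives $(N_k^n)\to\vol(L)$.

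If $p$ is a rational interior point of $\Delta$, then $(m,mp)\in\Gamma_L$ for all sufficiently divisible $m$. For such $m$ and large $k$, the above estimate and $\psi_k\le\phi$ give
\[
\tfrac1m\big(c_\phi(m,mp)-C_0\big)\le G_k(p)\le G(p).
\]
So $G_k\to G$ at the rational interior points, and hence at all interior points by concavity. The same holds for $\phi'$, and the second claim follows from \eqref{okounkov} by dominated convergence. Finally, we have $0\le G_{\psi_k^\circ+g_k}-G_k\le\min(G-G_k,1)$, which gives the last claim in the same way.
\end{proof}

\subsection{Energy, orthogonality and the first derivative}

\begin{theo}\label{volume energy}
For bounded metrics $\phi,\phi'$ of $L$, we have
\[
\vol(L,\phi,\phi')=\en(\Env(\phi),\Env(\phi')).
\]
The measure $\mu_\phi$ has mass $\vol(L)$ and is carried by $\Sigma_\phi$.
\end{theo}

\begin{proof}
By Theorem~\ref{BGM input}(a), we have $\vol(N_k,\psi_k^\circ,\psi_k'^\circ)=\en(\psi_k,\psi_k')$. Lemma~\ref{fujita} and Proposition~\ref{monotone} now give the formula and the mass.

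Let $\chi\le\phi$ be a model metric and put $w_k\coloneqq\min((\chi-\psi_k)^+,1)$. As in \eqref{w chi}, the $w_k$ are differences of Fubini--Study metrics of one fixed $\Q$-line bundle, and they form an approximating sequence of $w_\chi$. For rational $r\in(0,1]$, Theorem~\ref{BGM input}(b) gives
\[
\vol(N_k,\psi_k^\circ+rw_k,\psi_k^\circ)\ge r\int w_k\,(dd^c\psi_k)^n-Cr^2
\]
with $C$ independent of $k$ and $r$. We have $\psi_k+rw_k\le\max(\psi_k,\chi)\le\phi$, so the left-hand side tends to $0$ by Lemma~\ref{fujita}. Hence $\int w_\chi\,d\mu_\phi\le Cr$ for all such $r$, and we conclude by Lemma~\ref{contact}.
\end{proof}

\begin{cor}\label{first derivative}
For continuous $f$, the function $t\mapsto\vol(L,\phi+tf,\phi)$ is $C^1$ with derivative $\int f\,d\mu_{\phi+tf}$. If $g$ is DSP, then $t\mapsto\mu_{\phi+tg}$ is Lipschitz for the total variation norm.
\end{cor}

\begin{proof}
Put $\psi=\Env(\phi)$ and $\psi'=\Env(\phi')$. For $g\in\cV$, Corollary~\ref{calculus} gives
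\begin{equation}\label{CLN}
\Big|\int g\,d(\mu_{\phi'}-\mu_\phi)\Big|=\Big|\sum_{j=0}^{n-1}\int(\psi'-\psi)\,dd^cg\wedge(dd^c\psi')^j\wedge(dd^c\psi)^{n-1-j}\Big|\le C_g\,d(\phi,\phi'),
\end{equation}
where $C_g$ depends only on $g$ and $L$. So $\mu_\phi$ is weakly continuous in $\phi$.

Now let $\phi'=\phi+tf$. We have $\psi'-\psi\le tf$ on $\Sigma_\phi$ and $\psi'-\psi\ge tf$ on $\Sigma_{\phi'}$. By Theorem~\ref{volume energy} and concavity of the energy,
\[
t\int f\,d\mu_{\phi'}\le\int(\psi'-\psi)\,d\mu_{\phi'}\le\vol(L,\phi',\phi)\le\int(\psi'-\psi)\,d\mu_\phi\le t\int f\,d\mu_\phi .
\]
Together with the cocycle rule, this proves the first claim.

Put $\Phi(r,t)\coloneqq\vol(L,\phi+rf+tg,\phi)$. Applying \eqref{CLN} to $\partial_t\Phi$ and integrating in $t$, we get
\[
|\Phi(r,t)-\Phi(0,t)-\Phi(r,0)+\Phi(0,0)|\le C_g\,|r|\,|t|\sup|f| .
\]
We divide by $|r|$ and let $r\to0$. This gives $|\int f\,d(\mu_{\phi+tg}-\mu_\phi)|\le C_g|t|\sup|f|$ for all continuous $f$ and all $\phi$, which is the second claim.
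\end{proof}

\section{The Dirichlet space and the obstacle problem}\label{sec dirichlet}

We fix a bounded metric $\phi$ of $L$ and drop it from the notations $\mu_\phi,\Sigma_\phi,\cM_\phi,Q_\phi$. We put $\psi\coloneqq\Env(\phi)$ and $h\coloneqq\phi_*-\psi\ge0$. Inequalities involving elements of $\cV$ are understood generically. The aim of this section is to interpret $Q$ as the value of an obstacle problem.

\subsection{The Dirichlet space}
For $v,w\in\cV$, let
\[
D(v,w)\coloneqq-n\int v\,dd^cw\wedge(dd^c\psi)^{n-1},\qquad D(v)\coloneqq D(v,v).
\]
We denote by $\cH$ the Hilbert space obtained as the separated completion of $(\cV,D)$. Constants are zero in $\cH$. Since $D(w^+,w^-)=0$, we have
\begin{equation}\label{markov}
D(w^+)\le D(w),\qquad D(\max(v,w))+D(\min(v,w))=D(v)+D(w).
\end{equation}
We say that $w_j\to w$ \emph{tamely} in $\cV$ if the $w_j$ are uniformly bounded, bounded in $\cH$, and converge to $w$ pointwise outside a thin set. By \eqref{markov}, this is preserved under taking the maximum or the minimum with a fixed element of $\cV$.

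\begin{lemma}\label{density}
Tame convergence implies weak convergence in $\cH$. Every $w\in\cV$ is a tame limit of model functions. In particular, model functions are dense in $\cH$.
\end{lemma}

\begin{proof}
If $w_j\to w$ tamely, then $D(w_j,g)\to D(w,g)$ for all $g\in\cV$ by dominated convergence. This gives the first claim.

Let $\psi_k-\psi'_k$ be an approximating sequence of $w$ on an ample $\Q$-line bundle $M$, and let $\chi$ be a Fubini--Study metric of $M$. The model functions $g_k\coloneqq\max(\psi_k,\chi-k)-\max(\psi_k',\chi-k)$ are uniformly bounded and converge generically to $w$. The total variation of $dd^cg_k\wedge(dd^c\psi)^{n-1}$ is bounded in terms of $M$ and $L$, so $D(g_k)$ is bounded. The last claim follows since closed subspaces of $\cH$ are weakly closed.
\end{proof}

Let $\nu$ be a positive Radon measure with $\|\mu-\nu\|<\infty$. There is a unique $e_\nu\in\cH$ such that
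\begin{equation}\label{riesz}
D(g,e_\nu)=\int g\,d(\mu-\nu)
\end{equation}
for all model functions $g$, and $D(e_\nu)=\|\mu-\nu\|^2$.

\begin{lemma}\label{finite energy}
Such a measure $\nu$ does not charge thin sets, and \eqref{riesz} holds for all $g\in\cV$.
\end{lemma}

\begin{proof}
Let $Z$ be the zero set of a section $s\neq0$ of an ample line bundle with a Fubini--Study metric $\chi$, and put $\rho=\log|s|-\chi$. The model functions $\max(\rho,-k)-\max(\rho,-k-1)$ converge boundedly to the indicator function of $Z^{\mathrm{an}}$. As in the previous proof, they converge tamely to $0$. Hence \eqref{riesz} gives $\nu(Z^{\mathrm{an}})=\mu(Z^{\mathrm{an}})=0$. The second claim now follows from Lemma~\ref{density} and dominated convergence.
\end{proof}

The set $\cM$ is convex and contains $\mu$. So $\cT_0\coloneqq\{\lambda e_\nu\mid\lambda\ge0,\ \nu\in\cM\}$ is a convex cone. We denote its closure in $\cH$ by $\cT$, and the nearest point projection by $\Pi\colon\cH\to\cT$. For $g\in\cH$, we set
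\begin{equation}\label{Q on H}
Q(g)\coloneqq D(\Pi g)=\big(\sup\{D(g,e)\mid e\in\cT,\ D(e)\le1\}\big)^2 .
\end{equation}
This is a continuous function on $\cH$. By Lemma~\ref{finite energy}, it agrees with \eqref{def Q} on DSP functions.

\subsection{Duality}

\begin{lemma}\label{duality}
Let $w\in\cH$ and $a\in\R$ satisfy $D(w,e_\nu)\le a$ for all $\nu\in\cM$. Then there are $w_j\in\cV$ and $\lambda_j\ge0$ with
\[
w_j\ge-\lambda_jh,\qquad w_j\to w\text{ in }\cH,\qquad\int w_j\,d\mu\to a .
\]
\end{lemma}

\begin{proof}
Consider the pairs $(v,\int v\,d\mu)$, where $v\in\cV$ and $v\ge-\lambda h$ for some $\lambda\geq0$. They form a convex cone in $\cH\oplus\R$. Suppose that $(w,a)$ is not in its closure. Then there are $c\in\R$ and $e\in\cH$ with $ca<D(w,e)$ such that
\[
\Lambda(v)\coloneqq c\int v\,d\mu-D(v,e)\ge0
\]
for all these $v$. In particular, $\Lambda$ is a positive functional on model functions. It is given there by a positive Radon measure $\nu$ of mass $\Lambda(1)=c\vol(L)$.

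If $c=0$, then $\nu=0$, and $e=0$ by Lemma~\ref{density}. This contradicts $ca<D(w,e)$. So we may assume $c=1$. Then $\|\mu-\nu\|<\infty$ and $e=e_\nu$. By Lemma~\ref{finite energy}, we have $\Lambda(v)=\int v\,d\nu$ for all $v\in\cV$. Taking $v=-w_\chi\ge-h$, we deduce from Lemma~\ref{contact} that $\nu\in\cM$. Now $a<D(w,e_\nu)$ contradicts the hypothesis.
\end{proof}

\begin{prop}\label{obstacle}
Let $f$ be a continuous function.
\begin{itemize}
\item[(a)] We have $Q(f)=\lim_{\e\downarrow0}\inf\{D(v)\mid v\in\cV,\ v\le f\text{ on }\Sigma,\ \int(f-v)\,d\mu\le\e\}$.
\item[(b)] For every $\e>0$, there is a model function $g$ with $\sup|g-f|\le\e$ and $Q(g)\le Q(f)+\e$.
\end{itemize}
\end{prop}

\begin{proof}
If $v\in\cV$ satisfies $v\le f$ on $\Sigma$, then for all $\nu\in\cM$ we have
\begin{equation}\label{weak duality}
\int f\,d(\mu-\nu)\le\int(f-v)\,d\mu+D(v,e_\nu).
\end{equation}
By the Cauchy--Schwarz inequality, this gives $\le$ in (a). For the remaining claims, we may assume $Q(f)<\infty$.

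The map $\lambda e_\nu\mapsto\lambda\int f\,d(\mu-\nu)$ is well defined on $\cT_0$, because $\lambda e_\nu$ determines the measure $\lambda(\mu-\nu)$. It is additive, positively homogeneous, and bounded above by $Q(f)^{1/2}$ times the norm. By the sandwich form of the Hahn--Banach theorem, there is $u\in\cH$ with
\[
D(u)\le Q(f),\qquad D(u,e_\nu)\ge\int f\,d(\mu-\nu)\quad\text{for all }\nu\in\cM .
\]
Choose model functions $f_j$ with $f\le f_j\le f+\frac1j$. Then
\[
D(f_j-u,e_\nu)\le\int(f_j-f)\,d(\mu-\nu)\le\vol(L)/j .
\]
By Lemma~\ref{duality}, we find $w_j\in\cV$ with $w_j\ge0$ on $\Sigma$ such that $D(f_j-u-w_j)\to0$ and $\int w_j\,d\mu\to0$. The functions $v_j\coloneqq f_j-\frac1j-w_j$ satisfy
\[
v_j\le f\text{ on }\Sigma,\qquad\int(f-v_j)\,d\mu\to0,\qquad v_j\to u\text{ in }\cH .
\]
This proves (a).

For (b), choose model functions $a\le f\le b$ with $b-a\le\e$. Let $\mathcal B$ be the closure in $\cH$ of the set of model functions between $a$ and $b$. It is convex, hence weakly closed. Put $g_j\coloneqq\max(a,\min(v_j,b))$. Truncating a tame approximation of $v_j$ by model functions in the same way, we see that $g_j\in\mathcal B$. By \eqref{markov}, the $g_j$ are bounded in $\cH$. So a subsequence has a weak limit $g_\infty\in\mathcal B$.

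On $\Sigma$, we have $v_j\le g_j\le f$. Therefore $D(g_j-v_j,e_\nu)\le\int(f-v_j)\,d\mu$ for all $\nu\in\cM$. In the limit, we get $D(g_\infty,e_\nu)\le D(u,e_\nu)$, and hence $Q(g_\infty)\le D(u)\le Q(f)$. Since $Q$ is continuous on $\cH$, this proves (b).
\end{proof}

\section{Second order differentiability of non-Archimedean volumes}\label{sec main}

We keep the notation of Section~\ref{sec dirichlet} and prove the results stated in the introduction.

\subsection{Linearization}
Let $f_t$ $(t>0)$ be continuous functions which converge uniformly to $f$ for $t\downarrow0$. For $r\in[0,1]$, we put
\[
\psi_t\coloneqq\Env(\phi+tf_t),\qquad u_t\coloneqq\frac{\psi_t-\psi}t\in\cV,\qquad\psi_{t,r}\coloneqq(1-r)\psi+r\psi_t .
\]
Note that $|u_t|\le\sup|f_t|$, and that $u_t\le f_t$ on $\Sigma$. Let $D_{t,r}$ be the form on $\cV$ obtained from $D$ by replacing $\psi$ with $\psi_{t,r}$. We have
\begin{equation}\label{compare forms}
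D_{t,r}(g)\ge(1-r)^{n-1}D(g),\qquad D_{t,r}(g)=D(g)+O(t)
\end{equation}
for every fixed $g\in\cV$, uniformly in $r$. The inequality follows by expanding $(dd^c\psi_{t,r})^{n-1}$ and using the sign in Corollary~\ref{calculus}. The estimate follows by integration by parts as in \eqref{CLN}.

The second estimate is of no use for $u_t$, which depends on $t$. The next lemma replaces it.

\begin{lemma}\label{linearization}
For every $g\in\cV$, there is $\ell(g)\in\R$ such that $D_{t,r}(u_t,g)\to\ell(g)$ for $t\downarrow0$, uniformly in $r\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\Theta=dd^c\chi$ for a potential $\chi$, and put $p_t(r)\coloneqq t^{-1}\en_\Theta(\psi_{t,r},\psi)$. By \S\ref{subsec energy}, this is a polynomial of degree at most $n$. It is concave on $[0,1]$, with $p_t(0)=0$ and
\[
p_t'(r)=\int u_t\,dd^c\chi\wedge(dd^c\psi_{t,r})^{n-1}.
\]
Since $g$ is a difference of potentials, it suffices to show that $p_t'$ converges uniformly on $[0,1]$ to a constant.

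The function $\gamma(t)\coloneqq\en_\Theta(\Env(\phi+tf),\psi)$ is concave on $\R$, because $\Env$ is concave and $\en_\Theta(\cdot,\psi)$ is increasing and concave. Let $c$ be its right derivative at $0$. Then $\gamma(t)\le ct$ for $t\ge0$. Put $\delta_t\coloneqq\sup|f_t-f|$. Concavity of $\Env$ gives
\[
\psi_{t,r}\le\Env(\phi+rtf_t)\le\Env(\phi+rtf)+t\delta_t .
\]
With a Lipschitz constant $C$ of $\en_\Theta(\cdot,\psi)$, we obtain
\[
r\,\frac{\gamma(t)}t-C\delta_t\le r\,p_t(1)\le p_t(r)\le\frac{\gamma(rt)}t+C\delta_t\le cr+C\delta_t .
\]
Hence $p_t(r)\to cr$ uniformly on $[0,1]$. As the degrees are bounded, $p_t'\to c$ uniformly.
\end{proof}

Taylor's formula for $r\mapsto\en(\psi_{t,r},\psi)$, together with \eqref{derivatives of energy} and Theorem~\ref{volume energy}, gives
\begin{equation}\label{taylor}
q_t(f_t)=\frac2t\int(f_t-u_t)\,d\mu+2\int_0^1(1-r)\,D_{t,r}(u_t)\,dr .
\end{equation}
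Both terms on the right are non-negative.

\begin{lemma}\label{lower bound}
Suppose that $q_t(f_t)\to q<\infty$ along a sequence $t\downarrow0$. Along this sequence, $u_t$ converges weakly to an element $u\in\cH$. It satisfies $D(u,g)=\ell(g)$ for all $g\in\cV$, and
\[
Q(f)\le D(u)\le q .
\]
\end{lemma}

\begin{proof}
By \eqref{taylor} and \eqref{compare forms}, the $u_t$ are bounded in $\cH$ and $\int(f_t-u_t)\,d\mu\to0$. Lemma~\ref{linearization} for $r=0$ gives the weak convergence and the formula for $D(u,g)$.

For $g\in\cV$, we have $D_{t,r}(u_t)\ge2D_{t,r}(u_t,g)-D_{t,r}(g)$. The right-hand side tends to $2D(u,g)-D(g)$ uniformly in $r$. So \eqref{taylor} yields $q\ge2D(u,g)-D(g)$. Letting $g\to u$ in $\cH$, we get $q\ge D(u)$.

Finally, we apply \eqref{weak duality} to $f_t$ and $u_t$ and pass to the limit. This gives $\int f\,d(\mu-\nu)\le D(u,e_\nu)$ for all $\nu\in\cM$, and hence $Q(f)\le D(u)$.
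\end{proof}

\subsection{Main result}

\begin{theo}\label{thm main}
Let $f$ be a DSP function. Then the following holds for $t\downarrow0$.
\begin{itemize}
\item[(a)] $q_t(f)\to Q(f)=D(\Pi f)$.
\item[(b)] $t^{-1}(\Env(\phi+tf)-\Env(\phi))\to\Pi f$ in the norm of $\cH$.
\item[(c)] $t^{-1}\int g\,d(\mu_{\phi+tf}-\mu)\to-D(\Pi f,g)$ for all $g\in\cV$.
\end{itemize}
\end{theo}

\begin{proof}
We take $f_t=f$ and write $\mu_t\coloneqq\mu_{\phi+tf}$. For $g\in\cV$, differentiating $\int g\,(dd^c\psi_{t,r})^n$ in $r$ gives
\begin{equation}\label{response}
\int g\,d(\mu_t-\mu)=-t\int_0^1D_{t,r}(u_t,g)\,dr .
\end{equation}
For fixed $g$, this is $-t\,\ell(g)+o(t)$ by Lemma~\ref{linearization}. We take $g=f$ and integrate in $t$, using Corollary~\ref{first derivative}. This shows $q_t(f)\to\ell(f)$. By Lemma~\ref{lower bound}, $u_t$ converges weakly to an element $u\in\cH$ with
\begin{equation}\label{chain}
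Q(f)\le D(u)\le D(u,f)=\lim_{t\downarrow0}q_t(f).
\end{equation}

The main point is to show that $u\in\cT$. We first claim that
\begin{equation}\label{off contact}
D(u,g)=0\qquad\text{if }g\in\cV\text{ and }0\le g\le\lambda h\text{ for some }\lambda\geq0 .
\end{equation}
On the set $\Sigma_{\phi+tf}$, which carries $\mu_t$, we have $h=t(u_t-f)$. Formula \eqref{response} with $g=u_t$ gives $\int u_t\,d\mu_t\le\int u_t\,d\mu\le\int f\,d\mu$. Hence
\[
\int h\,d\mu_t\le t\int f\,d(\mu-\mu_t)=o(t).
\]
Since $\int h\,d\mu=0$, every $g$ as in \eqref{off contact} satisfies $\int g\,d(\mu_t-\mu)=o(t)$. Thus $\ell(g)=0$, as claimed.

Now let $w\in\cH$ satisfy $D(w,e_\nu)\le0$ for all $\nu\in\cM$. By the bipolar theorem, it suffices to prove $D(u,w)\le0$. Take $w_j$ as in Lemma~\ref{duality} with $a=0$. We have $0\le w_j^-\le\lambda_jh$. Hence $D(u,w_j^-)=0$ by \eqref{off contact}, and $\int w_j^+\,d\mu=\int w_j\,d\mu\to0$. By \eqref{markov}, we may assume that $w_j^+$ converges weakly to some $w'\in\cH$. Then
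\[
D(u,w)=\lim_jD(u,w_j^+)=D(u,w').
\]
For fixed $t>0$, we have
\[
D(u_t,w_j^+)=\frac nt\Big(\int w_j^+\,d\mu-\int w_j^+\,dd^c\psi_t\wedge(dd^c\psi)^{n-1}\Big)\le\frac nt\int w_j^+\,d\mu .
\]
Letting $j\to\infty$ gives $D(u_t,w')\le0$. Letting $t\downarrow0$ then gives $D(u,w')\le0$. This proves $u\in\cT$.

By \eqref{Q on H}, we now have $D(u,f)\le D(u)^{1/2}Q(f)^{1/2}$. Together with \eqref{chain}, this forces
\[
Q(f)=D(u)=D(u,f).
\]
It follows that $D(f-u)=D(f)-D(\Pi f)=D(f-\Pi f)$, and so $u=\Pi f$. This proves (a) and (c).

For $g\in\cV$, we use \eqref{compare forms}, \eqref{taylor} and Lemma~\ref{linearization} to get
\[
\frac2{n+1}\limsup_{t\downarrow0}D(u_t-g)\le\limsup_{t\downarrow0}\,2\int_0^1(1-r)D_{t,r}(u_t-g)\,dr\le Q(f)-2D(u,g)+D(g).
\]
The right-hand side is $D(u-g)$. Letting $g\to u$ proves (b).
\end{proof}

\begin{cor}\label{criterion}
For a DSP function $f$, the derivative of $t\mapsto\vol(L,\phi+tf,\phi)$ has right derivative $-Q(f)$ and left derivative $-Q(-f)$ at $0$. They agree for all DSP functions $f$ if and only if $\cT$ is a linear subspace of $\cH$.
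\end{cor}

\begin{proof}
The first claim is Theorem~\ref{thm main}(c) for $\pm f$, since $D(\Pi f,f)=Q(f)$. By density, the two derivatives always agree if and only if $Q$ is even on $\cH$. By \eqref{Q on H}, $Q^{1/2}$ is the support function of the intersection of $\cT$ with the unit ball. It is even if and only if $\cT=-\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm B}]
Part (a) and the Lipschitz property in (b) are Corollary~\ref{first derivative}. The expansion in (b) is Theorem~\ref{thm main}(a). The measures $(\mu_{\phi+tf}-\mu_\phi)/t$ have bounded total variation, and they converge on model functions by Theorem~\ref{thm main}(c). So they converge weakly.

The inequality in (c) follows from Lemma~\ref{lower bound}. By Proposition~\ref{obstacle}(b), there are model functions $g_j$ converging uniformly to $f$ with $Q(g_j)\le Q(f)+\frac1j$. Choose a strictly decreasing sequence $t_j\to0$ such that $q_t(g_j)\le Q(g_j)+\frac1j$ for $t\le t_j$. The family given by $f_t\coloneqq g_j$ for $t_{j+1}<t\le t_j$ satisfies $\limsup q_t(f_t)\le Q(f)$, as required.
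\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm A}]
If $L$ is not big, then the volume and $(dd^c\phi)^n$ vanish. A constant function $v$ shows that \eqref{obstacle formula} vanishes as well.

Let $L$ be big. By Lemma~\ref{semipositive case}, the complement of $\Sigma$ is thin, $\mu=(dd^c\phi)^n$, and the two definitions of $D_\phi$ agree on model functions. In view of Theorem~\ref{thm B}(b), it remains to see that model functions $v\leq f$ suffice in Proposition~\ref{obstacle}(a).

Let $v\in\cV$ with $v\le f$, and let $\delta>0$ be rational. Choose a model function $b$ with $f-\delta\le b\le f$, and model functions $g_k\to v$ tamely. The model functions $\min(g_k-\delta,b)\le f$ converge tamely to $v-\delta$. By Mazur's lemma, suitable rational convex combinations of them converge to $v-\delta$ both in $\cH$ and in $L^1(\mu)$. As $\delta$ is arbitrary, the claim follows.
\end{proof}

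Corollary~\ref{cor C} follows from \eqref{sum of volumes} and from Corollaries~\ref{first derivative} and~\ref{criterion}, applied at each metric $\phi+tf$.

\section{Sharpness}\label{sec examples}

We give toric examples which show the limits of the above results. Let $X=(\mathbb P^1)^n$, and let $L$ correspond to a lattice box $\Delta\subset\R^n$. Put $x_i\coloneqq\log|z_i|$. A continuous toric metric $\phi_F$ is given by $|1|_{\phi_F}=e^{-F(x)}$ for a function $F$ on $\R^n$. With $F^*(p)\coloneqq\sup_x(p\cdot x-F(x))$, we have $\|\sum a_\alpha z^\alpha\|_{m\phi_F}=\max|a_\alpha|e^{mF^*(\alpha/m)}$. Hence
\begin{equation}\label{toric}
\vol(L,\phi_F+tf,\phi_F)=n!\int_\Delta\big(F^*-(F+tf)^*\big)\,dp
\end{equation}
for every continuous function $f$ on $\R^n$ with compact support.

\begin{example}
Let $n=1$ and $\Delta=[-1,1]$. Let $F$ be even and convex, with $F(0)=0$, with $F'\le\frac12$ on $(0,1)$ and with $F'=1$ on $(1,\infty)$. Then $\phi_F$ is continuous and semipositive. We take the model function $f\coloneqq(1-|x|)^+$.

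Put $J(p)\coloneqq\int_0^1(p-F'(x))^+dx$. For $p\in[0,1]$, we have $(F+tf)^*(\pm p)=J(p+t)-t$. Moreover, $J(p)=p-F(1)$ for $p\ge\frac12$. For $|t|\le\frac12$, formula \eqref{toric} therefore gives
\[
\vol(L,\phi_F+tf,\phi_F)=2F(1)\,t-t^2+\int_0^1\big((t-F'(x))^+\big)^2dx .
\]
If $F=0$ on $[-1,1]$, then $\phi_F$ is a model metric. The volume is $0$ for $t\ge0$ and $-t^2$ for $t\le0$. So the left and right second derivatives differ.

If $F'>0$ on $(0,1)$, then the last integral is the error term $o(t^2)$ of Theorem~\ref{thm A}. It is at least $t^2/4$ times the length of $\{x\in(0,1)\mid F'(x)\le t/2\}$. Let $\omega$ be any function with $\omega(t)\to0$ for $t\downarrow0$. If $F$ is sufficiently flat at $0$, then the error term exceeds $\omega(t)t^2$ for all small $t>0$.
\end{example}

\begin{example}
Let $n=2$, $\Delta=[0,1]^2$ and $F=x_1^++x_2^+$. Then $\phi_F$ is a semipositive model metric, its Monge--Amp\`ere measure is supported at the Gauss point $x=0$, and $F^*=0$ on $\Delta$.

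Put $a_j\coloneqq2^{-5^j}$ for $j\ge1$. Choose continuous functions $b_j\colon\R^2\to[0,1]$, supported in the pairwise disjoint squares $[a_j^3/2,2a_j^3]^2$, with $b_j(a_j^3,a_j^3)=1$. Then $f\coloneqq-\sum_ja_jb_j$ is continuous and $f(0)=0$. For $t>0$ and $p\in\Delta$, we set $y\coloneqq2-p_1-p_2$ and get
\[
\max_i\big(ta_i-a_i^3y\big)^+\le(F+tf)^*(p)\le\sum_i\big(ta_i-\tfrac12a_i^3y\big)^+ .
\]
By \eqref{toric}, we have $q_t(f)=4t^{-2}\int_\Delta(F+tf)^*$. For $t=a_j^2$, the lower bound gives $q_t(f)\ge2/(3a_j)$. The upper bound gives
\[
q_t(f)\le4\sum_i\min\big(a_i/t,\ t/a_i^3\big),
\]
which is $O(a_j)$ for $t=a_j^4$. Hence
\[
\liminf_{t\downarrow0}q_t(f)=0,\qquad\limsup_{t\downarrow0}q_t(f)=\infty .
\]
So the expansion in Theorem~\ref{thm B}(b) does not extend to all continuous functions, and the family $f_t$ in Theorem~\ref{thm B}(c) cannot always be taken constant.
\end{example}

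\end{document}
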